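# Two-relay converses for the primitive diamond channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the upper bound of Gündüz, Liu and Liu on the capacity of the primitive diamond channel in three ways. We tighten their single-letter bound for discrete channels. We show that the Gaussian bound of Wu, Özgür, Peleg and Shamai, which theirs only matches, is strictly loose whenever the cut-set bound exceeds both source-to-relay capacities. For identical relays near the decode-forward threshold, we enlarge the proved gap to the cut-set bound by an unbounded factor.

## 1. Known and new results

A source sends a codeword $X^n$ over a memoryless channel $W_1(y_1|x)W_2(y_2|x)$. Relay $j$ sends $J_j=\phi_j(Y_j^n)$ over a noiseless link of finite rate $C_j$. The destination decodes from $(J_1,J_2)$. Let $R^*$ be the capacity, and let all logarithms be natural.

In the Gaussian case $Y_j=\sqrt{S_j}X+Z_j$, with $S_j>0$, input power 1 and independent standard noises. Write $L(S)=\frac12\log(1+S)$.

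### Previous bounds

Building on El Gamal, Gohari and Nair [3], Gündüz, Liu and Liu [1] proved that every achievable $R$ satisfies

$$R\le I(X;Y_j)+I(X;Y_{3-j}|U_j)-I(X;Y_j|U_j),\qquad j=1,2,\tag{1}$$

$$R\le\sum_{j=1}^2\min\{C_j-I(U_j;Y_j|X),\ I(X;Y_j)\},\tag{2}$$

for some $p(x)$ and $p(u_j|x,y_j)$. This is their main theorem, with the redundant constraint $R\le I(X;Y_1)+I(X;Y_2)$ added. Call the resulting bound $R_{\rm GLL}$. It is the best general bound I know of. When one relay sees $X$ without noise, the capacity was found by Kang and Ulukus [5].

For the Gaussian case, take $S,T>0$, $d\ge0$ and $0\le\alpha<\min\{\sqrt{S/T},\sqrt{T/S}\}$. Define $F_\alpha(S,T,d)=\frac12\log z$, where $z$ is the larger root of

$$(z-1-S)(z-1-T)=(1-e^{-2d})\big[(1+S)(1+T)-(1+\gamma)z\big],\qquad \gamma=\frac{2\alpha\sqrt{ST}-\alpha^2(S+T)}{1-\alpha^2}.\tag{3}$$

By [1], the Gaussian value of $R_{\rm GLL}$ equals the 2019 bound of Wu, Özgür, Peleg and Shamai [2]:

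$$R_{\rm GLL}=\max_{0\le a_j\le C_j}\min\Big\{\min_jF_0(S_1,S_2,a_j),\ \min_j\,[L(S_{3-j})+C_j-a_j],\ C_1+C_2-a_1-a_2\Big\}.\tag{4}$$

### New results

**Theorem 1.** For finite alphabets, (2) can be replaced by

$$R\le\sum_{j=1}^2\min\{C_j-I(U_j;Y_j|X),\ I(X;Y_j)-I(X;Y_j|U_j)\},\tag{5}$$

with $|\mathcal U_j|\le|\mathcal X||\mathcal Y_j|+2$. The resulting bound is never larger than $R_{\rm GLL}$ and is sometimes strictly smaller. If $W_2$ is a degraded version of $W_1$, it shows that $R^*=C_1+C_2$ exactly when $(C_1,C_2)$ lies in the broadcast capacity region.

**Theorem 2 (Gaussian channels).**

(a) If $\min\{C_1+C_2,\ C_1+L(S_2),\ C_2+L(S_1)\}>\max_jL(S_j)$, then $R^*<R_{\rm GLL}$.

(b) Let $S_j=S$ and $C_j=C$. Put $A(d)=F_{1/\sqrt2}(S,S,d)-L(S)$ and $B(b)=F_0(S,S,b)-L(S)$. Then there are $b,d\ge0$ such that

$$R^*\le2(C-b-d),\qquad R^*-L(S)\le\min\{B(b+d),\ A(d)+B(b),\ 2A(d)+d-b\}.$$

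The last two terms in the minimum are new. In the symmetric case, (a) covers every $C>L(S)/2$. For $C\le L(S)/2$, decode-forward already achieves $2C$.

**Theorem 3.** Let $W_1=W_2=W$ have capacity $C_W>0$. Suppose $W$ is Gaussian, or is finite with all transition probabilities positive. Set $C_1=C_2=(C_W+\varepsilon)/2$, and let $\Gamma(\varepsilon)=C_1+C_2-R^*$. There are $k,K>0$, depending only on $W$, such that for all small $\varepsilon>0$:

(a) $\Gamma(\varepsilon)\ge k\,\varepsilon^2\sqrt{\log(1/\varepsilon)}$;

(b) $C_1+C_2-R_{\rm GLL}\le K\varepsilon^2$;

(c) in the finite case, $\Gamma(\varepsilon)\le K\varepsilon^{3/2}\log^{9/4}(1/\varepsilon)$.

Thus the gap proved in [1] has the wrong order for all these channels, including the BSC(0.3) example studied there. Part (c) shows that in the finite case no converse can give a gap linear in $\varepsilon$. The exact order of $\Gamma$ remains open.

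Theorems 2 and 3 use auxiliary receivers, a method of Gohari and Nair [6]. The authors of [1] report that a direct application gave no improvement. In Theorem 2, our receiver has noise correlated with both relays. In Theorem 3, it is built from posterior means of the code itself.

## 2. Proof of Theorem 1

Write $\bar H,\bar I,\bar h$ for block quantities divided by $n$, and put $a_j=\bar H(J_j|X^n)\le C_j$. The indices $J_1,J_2$ are independent given $X^n$. With Fano's inequality this gives

$$R-o(1)\le\bar I(X^n;J_1,J_2)\le\sum_j\bar I(X^n;J_j),\qquad \bar I(X^n;J_j)\le C_j-a_j.\tag{6}$$

Since $J_j$ is a function of $Y_j^n$, every random variable $G$ satisfies

$$\bar I(X^n;J_j,G)=\bar I(X^n;Y_j^n)+\bar I(X^n;G|J_j)-\bar I(X^n;Y_j^n|J_j).\tag{7}$$

As in [1,3], put $U_{1i}=(J_1,Y_1^{i-1},Y_{2,i+1}^n)$. Evaluate all letters at a uniformly random time $i$, and let $U_1=(i,U_{1i})$. Then $U_1-(X,Y_1)-Y_2$ is a Markov chain, and

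$$I(U_1;Y_1|X)\le a_1,\tag{8}$$

$$\bar I(X^n;Y_2^n|J_1)-\bar I(X^n;Y_1^n|J_1)\le I(X;Y_2|U_1)-I(X;Y_1|U_1),\tag{9}$$

$$\bar I(X^n;Y_1^n|J_1)\ge I(X;Y_1|U_1).\tag{10}$$

For (8), write $na_1=\sum_i[H(Y_{1i}|X_i)-H(Y_{1i}|X^n,U_{1i})]$.

For (9), the unnormalized difference telescopes to $\sum_i[I(X^n;Y_{2i}|U_{1i})-I(X^n;Y_{1i}|U_{1i})]$. Replacing $X^n$ by $X_i$ preserves the first term and can only decrease the second.

For (10), use

$$I(X^n;Y_{1i}|J_1,Y_1^{i-1})=I(X^n,Y_{2,i+1}^n;Y_{1i}|J_1,Y_1^{i-1})\ge I(X_i;Y_{1i}|U_{1i}).$$

Define $U_2$ symmetrically. Each term involves only one auxiliary, so we may take the two conditionally independent.

Now (7) with $G=Y_{3-j}^n$, together with (9), gives (1). Equation (7) with $G$ constant, together with (6), (8) and (10), gives (5). The support lemma [11], applied to $p(x,y_j)$ and the three terms containing $U_j$, gives the cardinality bound. Compactness removes the $o(1)$.

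Suppose next that $W_2$ is degraded and $R=C_1+C_2$ satisfies (1) and (5). Then (5) forces $I(U_2;Y_2|X)=0$, so $U_2-X-(Y_1,Y_2)$ is a Markov chain. Hence

$$C_2\le I(U_2;Y_2),\qquad C_1+C_2\le I(U_2;Y_2)+I(X;Y_1|U_2).$$

These inequalities describe the degraded broadcast capacity region [11]. Conversely, in that region each relay can decode and forward its own message.

For strictness, take binary erasure channels that deliver their input with probabilities $p_1>p_2>0$. Let $(C_1,C_2)=(p_1-p_2,\ p_2)\log2$. Uniform $X$, $U_1=X$ and constant $U_2$ give $R_{\rm GLL}=C_1+C_2$. But this pair is outside the broadcast region $C_1/p_1+C_2/p_2\le\log2$. ∎

## 3. A Gaussian comparison lemma

In Sections 3–5, $X,Y_j,Z_j$ denote whole blocks unless stated otherwise. For random vectors put $\langle\xi,\xi'\rangle=\frac1nE[\xi\cdot\xi']$, with norm $\|\cdot\|$.

We first record some properties of $F$. We have $T-\gamma=(\sqrt T-\alpha\sqrt S)^2/(1-\alpha^2)>0$, and likewise $S-\gamma>0$. So the root in (3) satisfies $z\ge1+\max(S,T)$, with equality exactly when $d=0$. Both sides of (3) are nonnegative at the root, so $F_\alpha$ is nondecreasing in $d$.

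The quadratic formula gives $\partial z/\partial\gamma\le-(1-e^{-2d})$. Hence for each $a_0>0$ there are $\kappa,\alpha_0>0$ such that

$$F_\alpha(S,T,a)\le F_0(S,T,a)-\kappa\alpha\qquad(a\ge a_0,\ 0\le\alpha\le\alpha_0).\tag{11}$$

**Lemma 1.** Let $X\in\mathbb R^n$ be finitely supported with $\|X\|\le1$, and let $Z$ be standard Gaussian and independent of $X$. Let $J$ be finite-valued and depend arbitrarily on $(X,Z)$. Put $Z'=\alpha Z+\sqrt{1-\alpha^2}N$, where $N$ is standard Gaussian and independent of $(X,Z,J)$. Put $d=\bar I(J;Z|X)-\bar I(J;Z'|X)$. Then, for $S,T,\alpha$ as in (3),

$$\bar I(X;\sqrt TX+Z'\,|J)-\bar I(X;\sqrt SX+Z\,|J)\le F_\alpha(S,T,d)-L(S).$$

The case $\alpha=0$ recovers the bound of Wu, Barnes and Özgür [4]. Our improvement comes from $\alpha>0$.

*Proof.* The joint laws below vary continuously in total variation, and $X,J$ are finite-valued. So the mutual informations are continuous in all parameters, and we may assume $\alpha>0$. The proof uses $d$ only as an upper bound, so we may also assume $d>0$.

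**Step 1: derivatives.** Let $G=cX+Z+\sqrt uN$ and $I(c,u)=\bar I(X;G|J)$. We must bound $I(c_1,u_1)-I(c_0,0)$, where

$$c_0=\sqrt S,\qquad c_1=\sqrt T/\alpha,\qquad u_1=\alpha^{-2}-1.$$

The condition on $\alpha$ says that $c_0<c_1<c_0(1+u_1)$.

For $u>0$, let $\varphi=-\nabla\log p(G|X,J)$ and $e=E[\varphi|G,J]-\varphi$. The Fisher information $\mathcal J(u)=\|\varphi\|^2$ does not depend on $c$. Integration by parts and orthogonality give

$$\langle\varphi,X\rangle=0,\qquad\langle\varphi,G\rangle=1,\qquad\langle e,G\rangle=0,\qquad\langle e,\varphi\rangle=-\|e\|^2.$$

Write $I=\bar h(G|J)-\bar h(G|X,J)$ and use $E[\varphi|G,J]=-\nabla\log p(G|J)$. Differentiation, with de Bruijn's identity [12] for the variable $u$, gives

$$\partial_cI=\langle X,e\rangle,\qquad\partial_uI=-\tfrac12\|e\|^2,$$

$$\tfrac12\int_0^u\mathcal J=L(u)+\bar I(J;Z|X)-\bar I(J;Z+\sqrt uN|X).\tag{12}$$

**Step 2: single crossing** (compare [8]). Define $s\in(0,1)$ by $L(u_1/s)=L(u_1)+d$, and put $q=\sqrt{1-s}$. By (12), the function $\mathcal J(u)-1/(s+u)$ has nonpositive integral over $[0,u_1]$.

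Stam's inequality [12] and Jensen's inequality give $\mathcal J(u+v)\le\mathcal J(u)/(1+v\mathcal J(u))$. So $1/\mathcal J(u)-u$ is nondecreasing, and $\mathcal J(u)-1/(s+u)$ can change sign only from positive to negative. Therefore every bounded nondecreasing $w\ge0$ satisfies

$$\int_0^{u_1}w(u)\Big(\mathcal J(u)-\frac1{s+u}\Big)du\le0.\tag{13}$$

**Step 3: a path.** For $r<c_0$, choose $\Lambda,p$ so that the parabola

$$s+u=\Lambda x+px^2,\qquad x=c-r,$$

passes through $(c_0,0)$ and $(c_1,u_1)$. Put $\bar r=c_0-s(c_1-c_0)/u_1>0$. Then $p>0$ for $r<\bar r$. At $r=\bar r$ we have $p=0$ and $\Lambda=u_1/(c_1-c_0)$.

The function $\Lambda r-q^2-p(q^2+r^2)$ is negative at $r=0$. At $\bar r$ it equals $u_1c_0/(c_1-c_0)-1>0$. Fix a zero $r\in(0,\bar r)$. Then $p,\Lambda>0$. With $\nu=q^2/(q^2+r^2)$ we get $\Lambda(1-\nu)=r(p+\nu)$, and comparing coefficients in $x$ gives

$$c^2+1+u=\frac{(c+px)(\Lambda+(p+\nu)x)}{p+\nu}.\tag{14}$$

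**Step 4: integration.** Along the path, $du/dc=\Lambda+2px$. For every real $t$,

$$\begin{aligned}\frac{dI}{dc}&=\langle X+px\varphi-tG,\ e\rangle-\frac\Lambda2\|e\|^2\le\frac{\|X+px\varphi-tG\|^2}{2\Lambda}\\&\le\frac{(1-tc)^2+t^2(1+u)-2tpx+p^2x^2\mathcal J}{2\Lambda}.\end{aligned}$$

By (14), the minimum over $t$ of the first three terms of the numerator is

$$1-\frac{(c+px)^2}{c^2+1+u}=\frac{\Lambda(p+\nu)}{\Lambda+(p+\nu)x}-p.$$

Also $p^2x^2/(s+u)=p-\Lambda p/(\Lambda+px)$. Hence

$$\frac{dI}{dc}\le\frac d{dc}L\Big(\frac{\nu x^2}{s+u}\Big)+\frac{p^2x^2}{2\Lambda}\Big(\mathcal J-\frac1{s+u}\Big).$$

The function $x^2/(\Lambda+2px)$ is increasing, so by (13) the last term has nonpositive integral. Thus

$$I(c_1,u_1)-I(c_0,0)\le\frac12\log\frac{1+(v\cdot\xi_1)^2}{1+(v\cdot\xi_0)^2},$$

where, with $s'=1-\alpha^2q^2$,

$$v=\frac{(q,r)}{\sqrt{q^2+r^2}},\qquad\xi_0=\frac{(\sqrt S,-q)}{\sqrt s},\qquad\xi_1=\frac{(\sqrt T,-\alpha q)}{\sqrt{s'}}.$$

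Since $|v|=1$, the ratio is at most the larger root $\rho$ of $\det(\mathrm{Id}+\xi_1\xi_1^\top-\rho(\mathrm{Id}+\xi_0\xi_0^\top))=0$. This equation is

$$\frac{1+S}s\rho^2-\Big[\frac{1+S}s+\frac{1+T}{s'}+\frac{q^2(\sqrt T-\alpha\sqrt S)^2}{ss'}\Big]\rho+\frac{1+T}{s'}=0.$$

We have $s/s'=e^{-2d}$ and $q^2/s'=(1-e^{-2d})/(1-\alpha^2)$. So the substitution $z=(1+S)\rho$ turns it into (3). ∎

## 4. Proof of Theorem 2

Let $N$ be fresh standard Gaussian noise. Put $Z_0=\alpha_1Z_1+\alpha_2Z_2+\alpha_3N$ with $\sum\alpha_i^2=1$. Define

$$G=\sqrt{S_2}X+Z_0,\qquad\Delta_j=\bar I(X;G|J_j)-\bar I(X;Y_j|J_j).$$

The inequality $\bar I(J_1;J_2|G)\ge0$ is equivalent to

$$\bar I(X;J_1,J_2,G)\le\bar I(X;J_1,G)+\bar I(X;J_2,G)-\bar I(X;G)+\bar I(J_1;J_2|X,G).$$

Using (7) and $\bar I(X;G)=\bar I(X;Y_2)$, we obtain

$$\bar I(X;J_1,J_2)\le L(S_1)+\Delta_1+\Delta_2+\bar I(J_1;J_2|X,Z_0).\tag{15}$$

### Part (a)

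**Claim.** For each $a_0>0$ there is $\delta>0$, independent of the code and of $n$, such that $a_1\ge a_0$ implies $\bar I(X;J_1,J_2)\le F_0(S_1,S_2,a_1)-\delta$.

Take $\kappa,\alpha_0$ from (11), and fix $0<\eta\le\min\{\alpha_0,\ 1,\ \kappa/(4S_2+4)\}$. Let $\mathcal J$ be the Fisher information of Section 3 for $(Z_2,J_2)$. By (12), $\int_0^1\mathcal J<1+2C_2$. So there is

$$u\in\big[\eta^2e^{-(1+2C_2)/\eta^2},\ \eta^2\big]\quad\text{with}\quad u\mathcal J(u)\le\eta^2.$$

Put $\beta=u/\eta\le\eta$ and

$$Z_0=\frac{\beta Z_1+Z_2+\sqrt uN}{\sqrt{1+u+\beta^2}}.$$

Then $\beta/2\le\alpha_1\le\beta$ and $1-\alpha_2^2\le2\eta\beta$. We bound the terms of (15) in turn.

* Lemma 1 and (11) give $L(S_1)+\Delta_1\le F_0(S_1,S_2,a_1)-\kappa\beta/2$.
* The vector $G-\alpha_2Y_2$ is $(1-\alpha_2)\sqrt{S_2}X$ plus Gaussian noise of variance $1-\alpha_2^2$ that is independent of $(X,Y_2)$. So
$$\Delta_2\le\bar I(X;G|Y_2)\le\frac{S_2}2\cdot\frac{1-\alpha_2}{1+\alpha_2}\le S_2\eta\beta.$$
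* The pair $(Z_1,J_1)$ is independent of $J_2$ given $X$, and $\mathcal J$ is decreasing. So
$$\bar I(J_1;J_2|X,Z_0)\le\bar I(Z_1;Z_0|X,J_2)=\tfrac12\int_u^{u+\beta^2}\mathcal J\le\eta\beta/2.$$

The net saving is at least $\kappa\beta/4$. This proves the claim with $\delta=\frac14\kappa\eta\, e^{-(1+2C_2)/\eta^2}$. The claim also holds with the relays exchanged.

Under the hypothesis of (a), small positive $a_j$ in (4) show that $R_{\rm GLL}>\max_jL(S_j)$. So we may assume $R^*>\max_jL(S_j)$. Take codes approaching capacity along which $a_j\to a_j^*$.

Lemma 1 with $\alpha=0$ and (7) give $R^*\le F_0(S_1,S_2,a_j^*)$, so $a_j^*>0$. The claim then gives $R^*<F_0(S_1,S_2,a_j^*)$ for both $j$. By (6), the three linear terms of (4) are at least $R^*$ at $(a_1^*,a_2^*)$. Decreasing both $a_j^*$ slightly makes all five terms exceed $R^*$. ∎

### Part (b)

Take $Z_0=(Z_1+Z_2)/\sqrt2$. Concatenate the code with a copy in which the relays are exchanged. Then $b=\bar I(J_j;Z_0|X)$ and $d=a_j-b$ do not depend on $j$.

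The constraint $2(C-b-d)$ follows from (6). The term $B(b+d)$ follows from (7) and Lemma 1 with $\alpha=0$.

Lemma 1 with $\alpha=1/\sqrt2$ gives $\Delta_j\le A(d)$. Applied with $Z=Z_0$ and $\alpha=0$, it gives $\bar I(X;Y_2|J_1)-\bar I(X;G|J_1)\le B(b)$. Adding these and using (7) yields the term $A(d)+B(b)$.

Given $(X,J_1,J_2)$, the noises $Z_1,Z_2$ are independent. The entropy power inequality gives $\bar h(Z_0|X,J_1,J_2)\ge\frac12\sum_j\bar h(Z_j|X,J_j)$. Hence

$$\bar I(J_1;J_2|X,Z_0)=\bar I(J_1,J_2;Z_0|X)-2b\le d-b.$$

Now (15) yields the term $2A(d)+d-b$. Finally, pass to a subsequence along which $(b,d)$ converges. ∎

**Example.** Let $S=1$ and $2C=L(1)+0.2$. Since $B(0.054)>0.092$, we have $R_{\rm GLL}\ge L(1)+0.092$. Part (b) gives $R^*<L(1)+0.083$. Otherwise $b+d\le0.0585$, and both of the following cases are contradictory.

* If $b\ge0.0145$, then $2A(d)+d-b\le2A(0.044)+0.0295<0.0829$.
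* If $b\le0.0145$, then $A(d)+B(b)\le A(0.0585)+B(0.0145)<0.0822$.

## 5. Proof of Theorem 3(a)

Constants $k,K,\tau_0>0$ and all $O(\cdot)$ terms depend only on $W$.

Let each relay compute both relay functions, and put $V_j=(\phi_1(Y_j),\phi_2(Y_j))$. Given $X$, the variables $V_1,V_2$ are i.i.d. Set

$$a=a_1+a_2\ge\bar H(V_j|X),\qquad g=\bar H(X|Y_1),\qquad\zeta=\bar H(X|V_1,V_2)=o(1).$$

For $0<\tau\le\tau_0$, let $G=G_\tau$ be a weaker observation of $X$, independent of $(Y_1,Y_2)$ given $X$. In the Gaussian case it has SNR $S-\tau$. In the finite case its channel is $W_\tau=(1-\tau)W+\tau/|\mathcal Y|$. Define

$$\psi(\tau)=\bar H(X|G_\tau,V_1).$$

The first lemma is a one-relay estimate, of the kind found in [3,9].

**Lemma 2.** $g\le\psi(\tau)+Ka/\tau$.

*Proof.* We have $g-\psi(\tau)=\bar I(X;G|V_1)-\bar I(X;Y_1|V_1)$.

In the Gaussian case, apply Lemma 1 with $\alpha=0$ and $T=S-\tau$. Equation (3) gives $(z-1-S)\tau\le2a(1+S)S$. So $g-\psi\le aS/\tau$.

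In the finite case, apply (8) and (9) with $V_1,G$ in place of $J_1,Y_2^n$. This gives single letters with

$$g-\psi\le I(X;G|U)-I(X;Y|U),\qquad I(U;Y|X)\le a.$$

Let $\tilde Y$ be an output of $W$ independent of $U$ given $X$, and put $\iota=I(X;\tilde Y|U)$. Convexity in the channel gives $I(X;G|U)\le(1-\tau)\iota$.

Put $\ell(u,x,y)=\log[W(y|x)/P_{\tilde Y|U}(y|u)]$. Then $\iota=E\,\ell(U,X,\tilde Y)$, and Gibbs' inequality gives $I(X;Y|U)\ge E\,\ell(U,X,Y)$. With $w=\min W$, we have $|\ell(u,x,y)|\le\|W(\cdot|x)-P_{\tilde Y|U=u}\|_1/w$. Pinsker's inequality and Cauchy–Schwarz now give $I(X;Y|U)\ge\iota-2\sqrt{a\iota}/w$. Hence

$$g-\psi\le2\sqrt{a\iota}/w-\tau\iota\le a/(w^2\tau).\qquad∎$$

The second lemma uses both relays. Its cubic term is the source of the improvement.

**Lemma 3.** Put $\theta=(g+\zeta)/2+a$. For each $\tau\le\tau_0$ there is $D=D(\tau)\ge0$ such that

$$\psi'(\tau)\ge D-K\tau,\qquad\psi(\tau)\le\theta+\tau D-k\tau D^3+K\tau^2.$$

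*Proof.* Let $\omega=(X,V_1,V_2)$. For any observation $Y'$, submodularity of entropy gives

$$\sum_j\bar H(\omega|G,Y',V_j)\le\bar H(\omega|G,Y')+\zeta.$$

Suppose $Y$ satisfies $\bar H(X|G,Y)=g$, so that $\bar H(\omega|G,Y)\le g+2a$. Since $\bar H(\omega|G,V_j)\ge\psi(\tau)$, we obtain

$$2\psi(\tau)\le2\theta+\big[\bar I(\omega;Y|G)-\bar I(\omega;Y'|G)\big]+\sum_j\bar I(\omega;Y'|G,V_j).\tag{16}$$

It remains to choose $Y$ and $Y'$.

**Gaussian case.** Let $P_j\xi=\xi-E[\xi|G,V_j]$, which is an orthogonal projection. Put

$$e_j=P_jX,\qquad\mu=\|e_j\|^2\le1,\qquad\chi=\langle e_1,e_2\rangle.$$

The I-MMSE formula [7] says that the derivative of mutual information in the SNR is half the minimum mean-square error. So $\psi'(\tau)=\mu/2$, and we take $D=\mu/2$.

Given $(X,G)$, the errors $e_1,e_2$ are i.i.d. Hence

$$\chi=\|E[e_1|X,G]\|^2\ge\langle e_1,X\rangle^2=\mu^2.$$

With $\eta=\mu/4$ and fresh standard noises $N,N'$, set

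$$X'=\frac{X-\eta(e_1+e_2)}{\sqrt{1-\eta}},\qquad Y=\sqrt\tau X+N,\qquad Y'=\sqrt\tau X'+N'.$$

The pair $(G,Y)$ has total SNR $S$, so $\bar H(X|G,Y)=g$.

Interpolate through $O_t=(G,\ \sqrt tX+N,\ \sqrt{\tau-t}X'+N')$, and let $\Pi_t\xi=\xi-E[\xi|O_t]$. By I-MMSE, the bracket in (16) equals

$$\frac12\int_0^\tau\big(\|\Pi_tX\|^2-\|\Pi_tX'\|^2\big)dt\le\frac\tau2\,\eta\|e_1+e_2\|^2=\tau\eta(\mu+\chi).$$

The inequality is convexity of $\|\Pi_t\cdot\|^2$, applied to $X=\eta(e_1+e_2)+(1-\eta)\frac{X'}{\sqrt{1-\eta}}$.

Next, $\sqrt{1-\eta}\,P_jX'=(1-\eta)e_j-\eta P_je_{3-j}$. Therefore

$$\bar I(\omega;Y'|G,V_j)\le\frac\tau2\|P_jX'\|^2\le\frac\tau2\Big[(1-\eta)\mu-2\eta\chi+\frac{\eta^2\mu}{1-\eta}\Big].$$

Substituting into (16) gives

$$2\psi\le2\theta+\tau\Big[\mu-\eta\chi+\frac{\eta^2\mu}{1-\eta}\Big]\le2\theta+\tau\Big(\mu-\frac{\mu^3}6\Big).$$

**Finite case.** Let $Y=(Y_{(1)},\dots,Y_{(n)})$ be a fresh output block of $W$. Obtain $G$ by replacing each letter, with probability $\tau$, by a uniform letter. Then $\bar H(X|G,Y)=g$. Given $(\omega,G)$, the letters of $Y$ are independent. For $y\ne G_i$,

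$$P(Y_{(i)}=y|\omega,G)=\tau f_{i,y},\qquad f_{i,y}=\frac{W(y|X_i)}{|\mathcal Y|\,W_\tau(G_i|X_i)}.$$

Suppress the indices $i,y$, and write $\mathbb E=\frac1n\sum_iE\sum_{y\ne G_i}$. For $\eta\in[0,1]$ to be chosen, define

$$f_j=E[f|G,V_j],\qquad h=f_1f_2/f,\qquad f'=f+\eta h.$$

All of these lie between two positive constants. Generate $Y'$ in the same way as $Y$ but with $f'$ in place of $f$, independently of $Y$ given $(\omega,G)$. This is possible when $\tau_0$ is small.

We use one expansion. Suppose that, given $(\omega,G)$, a letter $T$ equals each $y\ne G_i$ with probability $\delta r_y$, where $r_y$ is bounded. Suppose also that $\mathcal F\supseteq\sigma(G)$ is independent of $T$ given $(\omega,G)$. Then

$$I(\omega;T|\mathcal F)=\delta\,E\sum_{y\ne G_i}r_y\log\frac{r_y}{E[r_y|\mathcal F]}+O(\delta^2).\tag{17}$$

Indeed, the displayed sum is the exact contribution of the values $y\neq G_i$. The contribution of $T=G_i$ has a first-order term of mean zero.

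Take $D=\mathbb Ef\log(f/f_1)$. By the bounds on $f$, this is within constant factors of $\mathbb E(f-f_1)^2$.

To compute $\psi'$, lower the noise parameter of coordinate $i$ from $\tau$ to $\tau-\delta$. This amounts to revealing a letter $T$ as above, with

$$r_y=\frac{W_{\tau-\delta}(y|X_i)}{(1-\tau+\delta)\,|\mathcal Y|\,W_\tau(G_i|X_i)}=f_{i,y}+O(\tau).$$

Apply (17), let $\delta\to0$ and sum over $i$. This gives $\psi'=D+O(\tau)$.

Now let $\mathcal F_i$ be generated by $G$, the letters of $Y$ before $i$, and the letters of $Y'$ after $i$. Let a hat denote conditional expectation given $\mathcal F_i$. By telescoping and (17), the bracket in (16) equals

$$\tau\,\mathbb E\Big[f\log\frac f{\hat f}-f'\log\frac{f'}{\hat f'}\Big]+O(\tau^2)\le-\tau\eta\,\mathbb Eh\log\frac f{\hat f}+O(\tau^2).$$

Here we used the log-sum inequality in the form $\mathbb Ef'\log(f'/\hat f')\ge\mathbb Ef'\log(f/\hat f)$.

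The letters of $Y'$ are independent given $(\omega,G)$. So by (17),

$$\bar I(\omega;Y'|G,V_j)\le\tau\,\mathbb Ef'\log\frac{f'}{E[f'|G,V_j]}+O(\tau^2).$$

Among positive functions $r$ of $(G,V_j)$, the conditional mean of $f'$ minimizes $\mathbb E[f'\log(f'/r)-f'+r]$. Compare with $r=(1+\eta)f_j$, and use $\mathbb Ef_j=\mathbb Ef$ and $x\log(x/y)-x+y\le(x-y)^2/y$. This gives

$$\mathbb Ef'\log\frac{f'}{E[f'|G,V_j]}\le\mathbb Ef'\log\frac f{f_j}+\eta^2\,\mathbb E\frac{(h-f)^2}f\le D+\eta\,\mathbb Eh\log\frac f{f_j}+K\eta^2D.$$

Substituting into (16) and using $h=f_1f_2/f$,

$$2\psi\le2\theta+2\tau D+\tau\eta\,\mathbb Eh\log(\hat f/h)+K\tau\eta^2D+K\tau^2.\tag{18}$$

Put $\tilde f=E[f_1|X,G]$, so that $\mathbb E\tilde f=\mathbb E\hat f=\mathbb Ef$. Since $V_1,V_2$ are i.i.d. given $(X,G)$, we have $\mathbb Eh=\mathbb E[\tilde f^2/f]$. Therefore

$$\mathbb Eh\log(\hat f/h)\le\mathbb E(f-h)=-\mathbb E\frac{(f-\tilde f)^2}f\le-kD^2.$$

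The last step is Cauchy–Schwarz, because $\mathbb Ef(f-\tilde f)=\mathbb E(f-f_1)^2$. Taking $\eta$ to be a small constant multiple of $D$ in (18) proves the lemma. ∎

**Integration over scales.** With the constants of Lemma 3, put $y(t)=(\psi(t)-\theta)/t+2Kt$. The lemma gives

$$t\,y'(t)\ge kD(t)^3\ge0,\qquad y(t)\le D(t)+3Kt.$$

Fix $\tau\le\tau_0^2$, and suppose $y(\tau)\ge6K\sqrt\tau$. Then $D\ge y/2$ on $[\tau,\sqrt\tau]$, so $(y^{-2})'\le-k/(4t)$ there. Integrating gives $y(\tau)^{-2}\ge\frac k8\log(1/\tau)$. Whether or not the supposition holds, we conclude that

$$\psi(\tau)\le\frac{g+\zeta}2+a+\frac{K'\tau}{\sqrt{\log(1/\tau)}}.$$

Combine this with Lemma 2 and move $g/2$ to the left. Along codes approaching capacity, (6) gives $\limsup a\le\Gamma$ and $\liminf g\ge R^*-C_W=\varepsilon-\Gamma$. Hence

$$\varepsilon\le K''\Big(\frac\Gamma\tau+\frac\tau{\sqrt{\log(1/\tau)}}\Big).$$

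Take $\tau$ to be a small constant multiple of $\varepsilon\sqrt{\log(1/\varepsilon)}$. The second term then contributes at most $\varepsilon/2$, and (a) follows. ∎

## 6. Proof of Theorem 3(b) and (c)

### Part (b)

In the Gaussian case, (3) gives $F_0(S,S,a)-L(S)\ge k\sqrt a$ for small $a$. Take $a_j=(\varepsilon/k)^2$ in (4).

In the finite case, let $X$ have a capacity-achieving law $p$. Choose $r:\mathcal X\to(0,1)$ so that a Bernoulli$(r(X))$ variable is not independent of the output $Y$. Let $q_0,q_1$ be the output laws given its two values. Then $\ell=\log(q_1/q_0)$ is not constant. Define

$$P(U_j=1|x,y_j)=r(x)+\delta\big(\ell(y_j)-E[\ell(Y)|X=x]\big).$$

The law of $(U_j,X,Y_{3-j})$ does not depend on $\delta$, and $I(U_j;Y_j|X)=O(\delta^2)$. At $\delta=0$,

$$\frac d{d\delta}I(X;Y_j|U_j)=-E\,\mathrm{Var}(\ell(Y)|X)<0.$$

So for $\delta=K\varepsilon$, the right side of (1) is at least $C_W+\varepsilon$. The right side of (2) is $C_W+\varepsilon-O(\varepsilon^2)$. ∎

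### Part (c)

The relays decode a short inner code, and rarely fail on the same block.

**Inner code.** Let $p$ achieve capacity, with output law $q$ and information density $\imath$. We have $E[\imath|X=x]=C_W$ on the support of $p$. The variance $v$ of $\imath$ is positive, since $Ee^{-\imath}=1$ while $E\imath>0$.

For large $m$, put $\pi=1/(\sqrt m\log m)$. Define $\lambda\sim\sqrt{\log m}$ by $Q(\lambda)=\pi$, where $Q$ is the Gaussian tail function. Put

$$t_m=mC_W-\lambda\sqrt{mv},\qquad M=\lfloor m^{-3}e^{t_m}\rfloor.$$

Let $U$ be a list of $M$ independent words with law $p^m$. Let $\Theta$ be a uniform index, and send $U_\Theta$. Relay $j$ receives the block $Y_j$. It sets $\hat Y_j$ to be the index $\vartheta$ with $\imath(U_\vartheta;Y_j)>t_m$ if there is exactly one, and an erasure otherwise. A wrong index passes this test with probability at most $Me^{-t_m}\le m^{-3}$.

Outside an event of probability $O(m^{-3})$, the variance of $\imath(U_\Theta;Y_j)$ given $U_\Theta$ is $mv(1+O(m^{-1/4}))$. Cramér's moderate deviation theorem for independent bounded summands [13, Ch. VIII] then gives

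$$P\big(\imath(U_\Theta;Y_j)\le mC_W-t\sqrt{mv}\ \big|\ U_\Theta\big)\sim Q(t),$$

uniformly for $0\le t\le2\lambda$. The blocks $Y_1,Y_2$ are independent given $U_\Theta$. So one relay fails with probability $O(\pi)$, and both fail with probability $O(\pi^2)$. Fano's inequality gives

$$H(\Theta|\hat Y_1,\hat Y_2)=O(\log^{-2}m),\qquad H(\Theta|\hat Y_1)=o(m).$$

Also $\hat Y_j$ is $\Theta$ or an erasure except with probability $m^{-3}$. So $H(\hat Y_j|\Theta)=O(\pi\log m)=O(m^{-1/2})$.

On the other hand,

$$-\log P(\Theta|U,Y_1)=\log M-\imath(U_\Theta;Y_1)+\log\frac{P(Y_1|U)}{q^m(Y_1)}.$$

The last term is below $-3\log m$ with probability at most $m^{-3}$. With probability asymptotic to $Q(\lambda+1/\lambda)\ge k\pi$, we have $\imath(U_\Theta;Y_1)\le t_m-\sqrt{mv}/\lambda$. Hence

$$H(\Theta|U,Y_1)\ge k\pi\sqrt m/\lambda\ge k\log^{-3/2}m.$$

Define $R_m=\frac1m[I(U;Y_1)+I(\Theta;\hat Y_1,\hat Y_2|U)]$. Since $I(U,\Theta;Y_1)=mC_W$,

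$$R_m=C_W+\frac{H(\Theta|U,Y_1)-H(\Theta|U,\hat Y_1,\hat Y_2)}m\ge C_W+\frac k{m\log^{3/2}m}.$$

**Outer code.** We combine partial decoding with binning in the standard way (compare [10]). Over many inner blocks, use a random superposition code. The cloud centres are i.i.d. copies of $U$, at rate just below $I(U;Y_1)$. The satellites are i.i.d. copies of $\Theta$, at rate just below $I(\Theta;\hat Y_1,\hat Y_2|U)$.

Relay $j$ decodes the cloud index, computes its sequence of $\hat Y_j$, and sends a random hash of the two together. The destination looks for a typical triple consistent with both hashes, and then decodes the satellite. A false triple differs from the true one in both hash inputs or in exactly one. So with $C_1=C_2=C$, the union bound succeeds when

$$2mC>I(U;Y_1)+H(\hat Y_1,\hat Y_2|U)=mR_m+O(m^{-1/2}),\qquad mC>H(\hat Y_2|U,\hat Y_1).$$

The last entropy is $o(m)$, so the second condition follows from the first. Therefore $\Gamma(\varepsilon_m)=O(m^{-3/2})$ for some $\varepsilon_m\ge k/(m\log^{3/2}m)$.

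The function $\Gamma$ is nonnegative, convex by time sharing, and zero at $0$ by decode-forward. So it is nondecreasing. Taking $m$ to be a small constant multiple of $1/(\varepsilon\log^{3/2}(1/\varepsilon))$ proves (c). ∎
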